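# Universal critical states in non-Hermitian Aubry-André-Harper models with p-wave pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Aubry-André-Harper chain with p-wave pairing and a complex quasiperiodic potential has an intermediate phase whose states have been identified as critical by numerical methods. We determine these states analytically in the whole phase, for any nonzero non-Hermiticity. Exponentially local operators reduce the fourth-order Bogoliubov-de Gennes equation to a first-order recursion. Every eigenstate on a large Fibonacci ring of odd length is therefore a local image of one explicit state. The fractal dimensions do not depend on the energy, the potential strength, the pairing or the non-Hermiticity. We also prove that the dimensions $D_q$, $q>1$, lie strictly between 0 and 1 for every eigenstate, in both real and momentum space.

## I. Introduction

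Quasiperiodic chains can host critical states, which are neither extended nor localized. Their usual signature is an inverse participation ratio (IPR) that scales as a fractional power of the system size. This is hard to establish analytically, because the Lyapunov exponent (LE) vanishes for extended and critical states alike.

The Aubry-André-Harper (AAH) chain with p-wave pairing has an entire critical phase [1]. Cai [2] studied it with the complex potential $2V\cos(2\pi\beta j+ih)$ and located the critical phase at $t-\Delta<Ve^h<t+\Delta$. The evidence for criticality consisted of mean IPRs and box-counting dimensions on a ring of 987 sites. Related models were studied in Refs. [3–5]. In those works too, the analytical results concern LEs and phase boundaries, while fractal dimensions are computed numerically.

More is known when the hopping has incommensurate zeros, which are a general mechanism for critical states [6]. In modulated Hatano-Nelson chains, a gauge transformation gives all eigenstates one common profile, a trigonometric product [7,8]. Sarnak's exponential potential is solved by a first-order recursion in momentum space [9]. Products of this kind are known as Sudler products [10]. The p-wave chain has uniform hopping and a fourth-order eigenvalue equation, so these solutions do not apply to it.

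In this paper we prove that all states in the non-Hermitian critical phase are critical, as proposed in Ref. [2]. We also prove a stronger statement: up to local transformations and translations, the whole phase contains only one state. It is a signed Sudler product in momentum space. To our knowledge, neither result was known for this model.

Section II gives the model and the two theorems. Section III locates the spectrum and computes the LEs. Section IV states a normal form and derives universality from it. Section V bounds the fractal dimensions, and Sect. VI is a summary. The appendices contain the remaining proofs.

## II. Model, symmetries, and main results

The Hamiltonian is
$$H=\sum_j(-tc_j^\dagger c_{j+1}+\Delta c_jc_{j+1}+\mathrm{h.c.})+\sum_jV_jc_j^\dagger c_j,\qquad V_j=2V\cos[2\pi(\beta j+\theta)+ih],$$
with $0<\Delta<t$, $V>0$ and $\theta$ real. Put $a=t+\Delta$, $b=t-\Delta$ and $\lambda=Ve^h$. We work in the critical phase,
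$$h>0,\qquad b<\lambda<a. \tag{1}$$
We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from a real number $x$ to the integers. The symbol $\asymp$ means that a ratio is bounded above and below by positive constants.

Define $(U\phi)_j=\phi_{j+1}$ and $(W\phi)_j=e(\beta j+\theta)\phi_j$, so that $UW=e(\beta)WU$. The Bogoliubov-de Gennes equations for the two Majorana components are $A\phi=E\phi^B$ and $A^T\phi^B=E\phi$ [2], where
$$A=V(e^{-h}W+e^hW^{-1})-aU-bU^{-1}.$$
With $z=E^2$ they become
$$T\phi=0,\qquad T=A^TA-z.$$

A *Fibonacci ring* has periodic boundary conditions and $\beta=p/L$, where $p<L$ are consecutive Fibonacci numbers. We take $L$ odd, as is the case for $L=987$. Momentum amplitudes are defined by
$$\phi_j=L^{-1/2}\sum_{n=0}^{L-1}\hat\phi_n\,e(-n(\beta j+\theta)).$$

More generally, for complex $k$ put $k_n=k+n\beta$ and represent
$$(U\psi)_n=e(-k_n)\psi_n,\qquad (W\psi)_n=\psi_{n+1}.$$
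The ring corresponds to $k=0$ and $\psi_{n+L}=e(L\theta)\psi_n$. A series $F=\sum_lF_l(k)W^l$ has the kernel $F(n,n')=F_{n'-n}(k_n)$. We call it *local* if $F=\sum f_{ml}U^mW^l$ with $f_{ml}$ decaying exponentially in $|m|+|l|$.

Real-space transposition acts as $(F^T)_l(k)=F_l(-k-l\beta)$. The operator $T$ is invariant under transposition and under $(U,W)\to(-U,-W)$. Hence
$$T_l(k)=T_l(-k-l\beta),\qquad T_l(k+\tfrac12)=(-1)^lT_l(k). \tag{2}$$

Let $\sigma(k)=2\cos2\pi k$ and
$$\Pi_n(k)=\prod_{m=1}^n\sigma\big(k+(m-\tfrac12)\beta\big),\qquad \Pi_{-n}(k)=\frac1{\Pi_n(k-n\beta)}.$$
On a Fibonacci ring, define the universal state in momentum and real space by
$$S_n=2^{-n/L}\prod_{m=1}^n2\cos\frac{\pi(2m-1)p}{L},\qquad \Phi(x)=\sum_{n=0}^{L-1}S_n\,e(nx). \tag{3}$$
It contains none of $t,\Delta,V,h,E$. Since $L$ is odd, $|\Pi_L(0)|=2$, so $S_n$ extends to all integers with $S_{n+L}=\pm S_n$.

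The generalized IPR is $I_q(\phi)=\sum_j|\phi_j|^{2q}/(\sum_j|\phi_j|^2)^q$. Fractal dimensions are defined by $I_q\sim L^{-(q-1)D_q}$.

**Theorem 1 (universality).** Assume (1), and let $\phi$ be any normalized eigenvector of $A^TA$ on a sufficiently large Fibonacci ring. There are local operators $F,F'$ and a vector $\phi^*_j=\mathrm{const}\cdot\Phi(x_0-\beta j)$, with $x_0$ real, such that
$$\phi=F\phi^*+O(e^{-\sqrt L/4}),\qquad \phi^*=F'\phi+O(e^{-\sqrt L/4}).$$
For every $q>1/2$,
$$I_q(\phi)\asymp L^{1-q}\,\frac{\int_0^1|\Phi|^{2q}dx}{\big(\int_0^1|\Phi|^2dx\big)^q},\qquad I_q(\hat\phi)\asymp I_q(S). \tag{4}$$
Equation (4) also holds for $\phi^B$. All constants, including those in the locality bounds, are independent of $L$, $\theta$ and the eigenvector.

**Theorem 2 (criticality).** There is an absolute constant $\delta>0$ with the following property. Under (1), for each $q>1$ and all sufficiently large Fibonacci rings, every eigenvector satisfies
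$$L^{-(1-\delta)(q-1)}\le I_q(\phi),\ I_q(\hat\phi)\le L^{-\delta(q-1)}.$$

## III. Spectrum and Lyapunov exponents

We begin with a determinant identity of Chambers type [11]. Let $A_0$ be $A$ at $h=0$. Take any reduced fraction $\beta=p/L$ with $L$ odd, and the $L$-dimensional representation with $U^L=X$ and $W^L=Y$. Then
$$\begin{aligned}\det(A_0^TA_0-z)={}&P_L(z)+(ab)^L(X^2+X^{-2})+V^{2L}(Y^2+Y^{-2})\\&-V^L(a^L+b^L)(X+X^{-1})(Y+Y^{-1}),\end{aligned} \tag{5}$$
where $P_L$ does not depend on $X$ or $Y$.

To prove this, note that only monomials $X^iY^j$ with $|i|+|j|\le2$ can occur. Those with $|i|+|j|=1$ are excluded by $(U,W)\to(-U,-W)$, because $L$ is odd. Those with $|i|+|j|=2$ have maximal degree, so their coefficients do not involve $z$. They can be read off at $z=0$ from
$$\det A_0=V^L(Y+Y^{-1})-a^LX-b^LX^{-1}$$
and from its transpose, in which $a$ and $b$ are exchanged. This also gives $P_L(0)=a^{2L}+b^{2L}+2V^{2L}$.

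In momentum space, $T\psi=0$ has an analytic $4\times4$ transfer matrix $M(k)$ with constant nonzero determinant. We use two results of Avila, Jitomirskaya and Sadel [12], which extend Avila's global theory [13].

* **(F1)** The LEs are jointly continuous in the frequency and the analytic transfer matrix at every irrational frequency. Along rational approximants, the sum of the top $j$ exponents at a fixed phase exceeds its limiting value by at most $o(1)$, uniformly in the phase.
* **(F2)** Suppose the $j$-th and $(j+1)$-th exponents differ, and the sum of the top $j$ is locally affine in $\operatorname{Im}k$. Then there is a dominated splitting into invariant bundles of dimensions $j$ and $4-j$. These are holomorphic in $k$ and vary continuously under perturbations.

Put $g=2\pi|\operatorname{Im}k|$, and let $\gamma_i^0$ be the LEs of $A_0^TA_0-z$ on this line. Average $L^{-1}\ln|\det|$ over $|X|=e^{\pm gL}$ and $|Y|=e^{sL}$. Since (5) has a bounded number of terms, the average equals
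$$\max\{L^{-1}\ln|P_L(z)|,\ m(g,s)\}+O(1/L),$$
where
$$m(g,s)=\max\{\ln ab+2g,\ \ln Va+g+|s|,\ 2\ln V+2|s|\}.$$

The determinant is also $V^{2L}Y^{-2}$ times the characteristic polynomial of the $L$-step transfer matrix. Every irrational $\beta$ has infinitely many approximants with odd denominator. Jensen's formula and (F1) therefore give
$$2\ln V-2s+\sum_{i=1}^4\max(\gamma_i^0,s)=\max\{\Lambda_\beta(z),\ m(g,s)\}. \tag{6}$$
Here $\Lambda_\beta(z)$ denotes the left side at $g=s=0$. It is continuous in $(\beta,z)$ at irrational $\beta$ and grows like $\ln|z|$.

On the non-Hermitian ring, $X=1$ and $|Y|=e^{-hL}$. Condition (1) says precisely that the mixed term of (5) dominates the other explicit terms. Every eigenvalue thus satisfies $|P_L(z)|\asymp(\lambda a)^L$. Since $\ln\lambda a>m(0,0)$, the eigenvalues converge uniformly to the curve
$$\Lambda_\beta(z)=\ln\lambda a, \tag{7}$$
with $\beta$ the inverse golden mean. This curve avoids the origin, because $\Lambda_\beta(0)=2\ln a$.

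For any irrational $\beta$, let $z$ satisfy (7) and let $g$ be small. The kinks of (6) lie at $|s|=h-g$ and $|s|=\ln(a/V)+g$. Restoring $h$ multiplies solutions by $e^{hn}$. The four LEs of $M$ are therefore
$$h+\ln\frac aV+g,\qquad 2h-g,\qquad g,\qquad -\kappa-g,\qquad\text{where }\kappa=\ln\frac a\lambda>0. \tag{8}$$

## IV. Normal form and universality of critical states

The third exponent in (8) equals the growth rate of $\Pi_n(k)$. This suggests comparing $T$ with the first-order operator
$$D=\sigma(k-\beta/2)\,W^{-1}-\zeta,\qquad D^T=D,$$
which annihilates $\psi^0_n=\zeta^{-n}\Pi_n(k)$.

For a small fixed $c_0>0$, let $\mathcal F$ be the compact set of $\beta\in[0,1]$ such that $\|2n\beta\|\ge c_0e^{-n^{2/3}}$ for all $n\ge1$.

**Proposition (normal form).** Let $\beta\in\mathcal F$, assume (1), and let $z$ satisfy (7). There are a number $\zeta$ with $|\zeta|=1$ and local series $F,F',N,R$ such that
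$$TF=ND,\qquad DF'=-\zeta F^TT,\qquad FF'=1-RT. \tag{9}$$
The locality bounds are uniform in $\beta\in\mathcal F$, in $z$, and in $h$ on compact subsets of (1).

The proof is in Appendix A.

**Proof of Theorem 1.** We first choose $\beta'\in\mathcal F$ with $|\beta'-p/L|\le e^{-\sqrt L}$. This is possible for two reasons. The conditions with $n<L$ hold on the whole interval, since $\|2np/L\|\ge c/n$. Those with $n\ge L$ exclude a set of measure $o(e^{-\sqrt L})$.

Given the eigenvalue $z$, define $h'$ by $\Lambda_{\beta'}(z)=\ln Va+h'$. By Sect. III, $h'\to h$ uniformly as $L\to\infty$. Apply the Proposition at $(\beta',h',z)$ and substitute $W\to e^{h'-h}W$. This restores $h$ and preserves locality. It rescales $D$ and $\zeta$ by factors tending to 1.

Now evaluate the series on the ring. Reordering $U$ and $W$ produces phases with $p/L$ in place of $\beta'$. The coefficients decay exponentially, so (9) holds up to $O(e^{-\sqrt L})$. Hence $\phi'=F'\phi$ satisfies
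$$D\phi'=O(e^{-\sqrt L}),\qquad F\phi'=\phi+O(e^{-\sqrt L}).$$
The operators $U$ and $W$ are isometries of every $\ell^r$ space in both representations. Thus $\phi$ and $\phi'$ have comparable $\ell^r$ norms, for all $r\ge1$, in both real and momentum space.

The momentum amplitudes of $\phi'$ obey
$$\zeta\psi_n=\sigma\big((n-\tfrac12)\beta\big)\psi_{n-1}+O(e^{-\sqrt L}).$$
Each factor $\sigma$ has modulus at least $c/L$, and $2p/L$ has bounded partial quotients. By Koksma's inequality [14], any product of at most $L$ consecutive factors has modulus $e^{O(\ln^2L)}$.

Start at a maximum of $|\psi_n|$ and iterate once around the ring, forward if $|\zeta|\ge1$ and backward otherwise. Since $|\Pi_L(0)|=2$, this gives $|\zeta|^L=2+O(e^{-\sqrt L/2})$. Iterating from $n=0$ then gives
$$\psi_n=\psi_0\,e(n\vartheta)S_n+O(e^{-\sqrt L/3})$$
for some real $\vartheta$. This proves the first assertion and the momentum part of (4).

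The points $x_0-\beta j$ form an equally spaced grid of $L$ points, and $\Phi$ has $L$ consecutive frequencies. For $1<r<\infty$, the Marcinkiewicz-Zygmund inequality [15] states that
$$L^{-1}\sum_j|\Phi(x_0+j/L)|^r\asymp\int_0^1|\Phi|^rdx,$$
uniformly in $x_0$. This gives the real-space part of (4). Finally, $\phi^B=A\phi/E$ and $\phi=A^T\phi^B/E$, with $E$ bounded away from zero, so (4) holds for $\phi^B$. ∎

## V. Fractal dimensions

It remains to study the single state (3). The relevant rotation number is $\alpha=2p/L-1$, which equals $\sqrt5-2=[0;4,4,4,\dots]$ up to $O(L^{-2})$. Let $Q_i=1,4,17,72,\dots$ be the denominators of this continued fraction. Appendix B proves the following.

**Lemma.** There are absolute constants $C,c>0$ such that, for large $L$ and $4\le Q=Q_i\le\sqrt L$,
$$\sup_{k\in\mathbb R}|\Pi_Q(k)|\le C, \tag{10}$$
$$\Big|\sum_{n=0}^{L-1}S_nS_{n+2Q}\Big|\ge c\sum_{n=0}^{L-1}S_n^2. \tag{11}$$

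**Proof of Theorem 2.** By Theorem 1 it suffices to treat $S$ and $\Phi$. Constant factors can be absorbed by decreasing $\delta$. Let $\mu(J)=\sum_{n\in J}S_n^2/\|S\|_2^2$.

*Upper bound in momentum space.* By (10), $|S_{n+Q}|\le C|S_n|$. An interval $J$ of length $Q_i$ therefore has $\mu(J-Q_i)\ge C^{-2}\mu(J)$. The disjoint intervals $J$ and $J-Q_i$ fit in one interval of length $Q_{i+1}$. Iterating up to length $\sqrt L$ gives
$$\mu(J)\le L^{-\delta}\qquad\text{whenever }|J|\le L^{1/4}. \tag{12}$$
Applied to single sites, this gives $I_q(S)\le L^{-\delta(q-1)}$.

*Lower bound in momentum space.* Fix a large integer $K$. Cut an interval $J$ of length $K\ell\le\sqrt L$ into $K$ blocks of length $\ell$, and choose a denominator $Q\in[2\ell,10\ell]$. The middle half of $J$ contains an $m$ for which $(m-\frac12)\beta$ is within $C/(K\ell)$ of a zero of $\sigma$.

Bernstein's inequality and (10) give $|\Pi_Q'|\le CQ$. Hence $|S_{n+Q}|\le(C/K)|S_n|$ for $m-Q\le n<m$. The interval $[m,m+Q)$ contains a whole block, and $[m-Q,m)$ is covered by 11 blocks. For large $K$, some block therefore has less than half the mass of another.

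The Cauchy-Schwarz inequality is then strict by a fixed amount. The block masses satisfy
$$\sum_i\sqrt{\mu_i}\le(1-\eta)\sqrt{K\mu(J)},\qquad \eta=\eta(K)>0.$$
Iterating over $\ell=1,K,K^2,\dots$ and covering the ring gives
$$\|S\|_1\le L^{1/2-\delta}\|S\|_2. \tag{13}$$
By Hölder's inequality, $I_q(S)\ge L^{-(1-2\delta)(q-1)}$.

*Upper bound in real space.* Let $\varrho=|\Phi|^2/\|S\|_2^2$, a probability density on $[0,1]$. By (13), $\sup\varrho\le L^{1-2\delta}$. Hence $L^{1-q}\int\varrho^q\le L^{-2\delta(q-1)}$.

*Lower bound in real space.* Consider the $K'\asymp\ln L$ denominators with $8\le2Q_i\le L^{1/4}$. The quantity $\|S\|_2^2\int\varrho\cos(4\pi Q_ix)\,dx$ is the sum in (11) without its last $2Q_i$ terms. Those terms are negligible by (10) and (12). So there are signs $\varsigma_i$ and an absolute $c>0$ with
$$\varsigma_i\int\varrho\cos(4\pi Q_ix)\,dx\ge c.$$

Set $f=c\sum_i\varsigma_i\cos(4\pi Q_ix)$. For $|y|\le1$ we have $e^{cy}\le\cosh c+y\sinh c$. No nontrivial signed sum of distinct $Q_i$ vanishes, so the classical Riesz-product computation gives $\int e^f\le(\cosh c)^{K'}$. Two applications of Jensen's inequality yield
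$$\frac{\ln\int\varrho^q}{q-1}\ge\int\varrho\ln\varrho\ge\int\varrho f-\ln\int e^f\ge\frac{K'c^2}2\ge\delta\ln L.$$
Thus $L^{1-q}\int\varrho^q\ge L^{-(1-\delta)(q-1)}$. ∎

## VI. Summary

We have determined the eigenstates in the critical phase of the non-Hermitian AAH model with p-wave pairing. For every $h>0$ with $t-\Delta<Ve^h<t+\Delta$, each eigenstate on a large Fibonacci ring is a local image of the state (3). All eigenstates therefore share the same fractal dimensions, and these are constant across the phase. For $q>1$ they lie strictly between 0 and 1 in both real and momentum space. This holds for each state, and not only for a spectral average.

We have not evaluated $D_q$ or shown that the limit defining it exists. The results apply to its upper and lower limits, and Eq. (4) reduces its evaluation to one polynomial. The proof uses $h>0$ and odd $L$. It makes no claim about the Hermitian line or the phase boundaries.

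## Appendix A: Construction of the normal form

Here $c$ denotes a fixed fraction of $\min(h,\kappa)$. We fix $g_0\ll c$ such that (8) holds for $g\le2g_0$. The *strip* is $g\le g_0$, and its *boundary* is the two lines $g=g_0$. *Periodic* means of period $1/2$. All estimates are uniform on the compact parameter set of the Proposition.

For $\beta\in\mathcal F$,
$$|\Pi_n(k)|\asymp e^{gn}\quad(n\in\mathbb Z,\ g>0\text{ fixed}),\qquad \prod_{j=1}^n|2\sin2\pi j\beta|=e^{o(n)}. \tag{A1}$$
The first relation holds because $\ln|\sigma|-g$ is analytic with zero mean along each line, and the small divisors are subexponential. The second follows from equidistribution. The singularity of the logarithm is harmless, since at most $Cns^{-3/2}$ of the $j\le n$ have $\|2j\beta\|<e^{-s}$.

### 1. The Green function off the real axis

By (8) and (F2), $\mathbb C^4=E^u\oplus E^s$ throughout the strip, where $E^s$ carries the exponents $g$ and $-\kappa-g$. For $g>0$ it splits further into the corresponding lines $E^c\oplus E^f$. By unique ergodicity, the exponents bound the growth on these bundles uniformly in $k$, up to factors $e^{o(n)}$.

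Thus $T$ has an inverse $G$ whose column $G(\cdot,n')$ lies in $E^s$ to the right of $n'$ and in $E^u$ to the left. For $l\ge0$,
$$|G_{-l}|\le e^{gl+o(l)},\qquad |G_l|\le Ce^{-cl}.$$
Products of series below are taken in the Banach algebra with norm $\sum_le^{2g_0l}\sup|F_l|$, the supremum being over the strip. As the inverse of $T$ in this algebra, $G$ inherits the symmetries (2).

Consider the upper half-strip. By (2), $E^c$ descends to a holomorphic line bundle on the annulus $k$ mod $1/2$. Such a bundle is trivial, so choose a section without zeros.

The multiplier of this section, divided by $\sigma(k+\beta/2)$, is periodic and has no zeros. By (8), its log-modulus has zero mean on every horizontal line, so its winding number vanishes. Solving the cohomological equation by Fourier series turns it into a constant $\zeta^{-1}$ of modulus one.

Consequently $E^c$ is spanned by a solution $\psi^0_nu(k_n)$, with $u$ periodic and holomorphic. Decomposing the columns of $G$ gives
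$$G(n,n')=\frac{\psi_n^0}{\psi^0_{n'}}\,u(k_n)\,\tilde u(k_{n'})+O(e^{-c(n-n')}),\qquad n\ge n'.$$
The function $\tilde u$ is periodic and holomorphic. It is not identically zero, because the columns of $G$ span $E^s$.

Define $u(k)=\tilde u(-k)$ in the lower half-strip. The transposition symmetry then gives, in both half-strips,
$$G_{-l}(k)=\zeta^{-l}\Pi_l(k-l\beta)\,u(k)\,u(l\beta-k)+O(e^{-cl}). \tag{A2}$$
Inserting this into $TG=1$ and letting $l\to\infty$ shows that $\psi_n^0u(k_n)$ solves $T\psi=0$ in the lower half-strip too.

Denote the two halves of $u$ by $u_\pm$. Away from the real axis they can be chosen locally continuously in the parameters. We remain free to rescale $(u_+,u_-)\to(\nu u_+,\nu^{-1}u_-)$.

### 2. A decaying solution at the resonant phase

Take $k^*=\frac14-\frac\beta2$, where $\Pi_n(k^*)=0$ for all $n\ge1$. At this phase, (2) gives
$$G(1-n',1-n)=(-1)^{n-n'}G(n,n').$$
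Hence $(-1)^mG(n,1-m)$ is antisymmetric in $n,m\ge1$. As a function of $n$ it belongs to the two-dimensional space $\mathcal E$ of solutions in $E^s$ on the right half-line. It is therefore a bounded multiple of the wedge product of an orthonormal basis of $\mathcal E$. Areas in $E^s$ contract at rate $\kappa$, so
$$|G(n,1-m)|\le e^{-\kappa\min(n,m)+o(n+m)}. \tag{A3}$$

Let $B_l$ be the $l$-step transfer matrix on $E^s$ starting at $k^*$. We claim that $\|B_l\|=e^{o(l)}$. Only the lower bound needs proof. We use interpolation, an idea familiar from Ref. [16].

Suppose $\|B_l\|\le e^{-\eta l}$, with $\eta>0$ fixed and $l$ large. Since $M^{\pm1}$ are bounded, there is $\vartheta\in(0,1)$ such that $G(l+j,j)$ is exponentially small in $l$ for $|j|\le\vartheta l$. By (A3), the same holds for $-(1-\vartheta/4)l\le j\le-\vartheta l/4$.

So $G_{-l}$ is exponentially small at $l'$ consecutive points $k^*_n$, where $(1+\vartheta/2)l\le l'\le2l$ and $l'\equiv l$ mod 2. Let $\Theta$ be the product of $2\sin2\pi(k-k_n^*)$ over these points. Then $G_{-l}/\Theta$ is periodic, and by (A1) its residues are exponentially small. On the boundary it is $O(e^{-g_0(l'-l)})$.

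Subtract its principal parts, written as cotangents, and apply the maximum principle. On each line $g>0$ this gives
$$|G_{-l}/\Theta|\le C_ge^{-\eta'l},$$
with $\eta'>0$ independent of $g$. But (A2) gives $\sup|G_{-l}/\Theta|\ge c_ge^{-gl}$ on that line. Choosing $g<\eta'$ gives a contradiction for large $l$, which proves the claim.

The singular values of $B_l$ are now $e^{o(l)}$ and at most $e^{-\kappa l+o(l)}$. Its most contracted directions at steps $l$ and $l+1$ differ by at most $e^{-\kappa l+o(l)}$. Their limit gives a solution $f\in\mathcal E$ with
$$\max_{1\le n\le4}|f_n|=1,\qquad |f_n|\le Ce^{-cn}.$$

### 3. Joining the two half-strips

Call $v$ a *pole series* if
$$v(k)=v_0(k)+\tau\sum_{n\ge1}r_n\cot2\pi(k-k_n^*). \tag{A4}$$
Here $v_0$ is periodic, holomorphic in the strip and continuous up to its boundary. The coefficients satisfy $|r_n|\le Ce^{-cn}$ and $\max_{n\le4}|r_n|\ge1/C$. Pole series have two properties.

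**(i)** A pole series that vanishes in one half-strip is zero. Indeed, dominated convergence gives $2\pi iy\,v(k_n^*+iy)\to\tau r_n$ as $y\to0$ from either side.

**(ii)** Suppose a sequence of pole series, possibly with varying $\beta\in\mathcal F$, is bounded on the boundary. Then $\tau$ and $v_0$ are bounded, and any uniform limit on the boundary is a pole series. Otherwise we could divide by $\tau$ and pass to a subsequence. The maximum principle would give a pole series with nonzero residues that vanishes on the boundary, contradicting (i).

We now show that $u$ is a pole series after rescaling. For a periodic trigonometric polynomial $w$, define
$$c_\pm(w)=\int u(-k)w(k)\,dk,$$
integrated over a unit length of the upper or lower boundary line. If these two functionals are proportional, so are the Laurent coefficients of $u_+$ and $u_-$. After rescaling, $u$ is then holomorphic in the strip and we are done.

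Otherwise, fix a two-dimensional space of $w$ on which $(c_+,c_-)$ is injective. For $0<\rho<1$ put
$$\chi_\rho(k)=\sum_{m\ge1}(\rho\zeta)^mG_{-m}(k)\,\Pi_{-m}(k)\,w(k-m\beta).$$
By (A2) and equidistribution, $(1-\rho)\chi_\rho\to c_\pm(w)u_\pm$ uniformly on the boundary as $\rho\to1$.

The $m$-th term has simple poles at $k_1^*,\dots,k_m^*$, with residues at most $\rho^me^{o(m)}$ by (A1). By the maximum principle its holomorphic part obeys the same bound. We may therefore sum the two parts separately. The total residue at $k_n^*$ is $(\rho\zeta)^n\Psi_n/\Pi_n'(k^*)$, where
$$\Psi_n=\sum_{n'\le0}G(n,n')\,(\rho\zeta)^{-n'}\,\Pi_{n'}(k^*)\,w(k^*_{n'}).$$

The sequence $\Psi$ lies in $\mathcal E$ and is linear in $w$. So we can choose a unit vector $w=w_\rho$ for which $\Psi$ is a multiple of $f$. Then $(1-\rho)\chi_\rho$ is a pole series with $r_n=(\rho\zeta)^nf_n/\Pi_n'(k^*)$.

Let $\rho\to1$ along a subsequence with $w_\rho\to w$. By (ii), $(c_+(w)u_+,c_-(w)u_-)$ is a nonzero pole series. By (i), neither constant vanishes. Hence $(\nu u_+,\nu^{-1}u_-)$ is a pole series for some $\nu\ne0$.

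The numbers $\nu^{\pm1}$ are locally bounded in the parameters. If not, (ii) would make $(u_+,0)$ or $(0,u_-)$ a pole series at a limiting parameter, contradicting (i). We may thus assume that $u$ satisfies both (A2) and (A4), with uniform bounds.

### 4. The local operators

Write $u$ as in (A4), and define $F=\sum_{l\le0}F_lW^l$ by
$$F_0=v_0,\qquad F_{-n}=\tau r_n\zeta^{-n}\,\Pi_n(k-n\beta)\cot2\pi(k-k_n^*).$$
The zero of $\Pi_n$ cancels the pole, so each $F_{-n}$ is holomorphic. Since $g_0\ll c$, the series $F$ is local. On the boundary,
$$(F\psi^0)_n=\psi_n^0u(k_n),\qquad \sum_mF^T(m,n')/\psi_m^0=u(-k_{n'})/\psi^0_{n'}. \tag{A5}$$
The second identity uses $\Pi_{-j}(-k)=1/\Pi_j(k)$. In particular, $TF\psi^0=0$.

The inverse of $D$ has the kernel $-\zeta^{-1}\psi_n^0/\psi^0_{n'}$ for $n\ge n'$, and zero otherwise. This kernel is holomorphic in $k$. Put $N=TFD^{-1}$. On the boundary, $TF\psi^0=0$ gives
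$$N(n,n')=-\zeta^{-1}\sum_{m\ge n'}(TF)(n,m)\frac{\psi_m^0}{\psi^0_{n'}}=\zeta^{-1}\sum_{m<n'}(TF)(n,m)\frac{\psi_m^0}{\psi^0_{n'}}.$$
The first sum is finite and holomorphic in the strip, and it vanishes for $n'>n+2$. By (A1), the second is $O(e^{-c(n-n')})$ on the boundary. The maximum principle shows that $N$ is local.

Finally, put $R=G+\zeta FD^{-1}F^T$. Its coefficients are holomorphic, and $R_l=G_l$ for $l>0$. Let $n\ge n'$ and work on the boundary. Dropping the ordering constraint in the kernel of $D^{-1}$ changes $(FD^{-1}F^T)(n,n')$ by $O(e^{-c(n-n')})$. By (A5),
$$\zeta(FD^{-1}F^T)(n,n')=-\frac{\psi_n^0}{\psi^0_{n'}}\,u(k_n)\,u(-k_{n'})+O(e^{-c(n-n')}).$$
This cancels the leading term of (A2). By the maximum principle, $R$ is local.

Transposing $TF=ND$ gives $F^TT=DN^T$, and hence $RT=1+\zeta FN^T$. Taking $F'=-\zeta N^T$ proves (9). ∎

## Appendix B: Calculation of the bounds (10) and (11)

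Let $Q=Q_i$ and $d=\|Q\alpha\|$. In the variable $x=2k$, the zeros of $\Pi_Q$ are a translate of $\{-m\alpha:0\le m<Q\}$ mod 1. They can be written as
$$x'+j/Q+\epsilon_j,\qquad \epsilon_j=\pm d\big(\{\pm jQ_{i-1}/Q\}-\tfrac12\big), \tag{B1}$$
where braces denote the fractional part. By the three-gap theorem, consecutive zeros are a distance $wd$ or $(w+1)d$ apart. For large $L$,
$$w=\|Q_{i-1}\alpha\|/d=2+\sqrt5+o(1)>4.23.$$

### 1. Boundedness

Related bounds appear in Refs. [10,17]. The partial quotients of $Q_{i-1}/Q$ are bounded. Koksma's inequality therefore shows that any $J\le Q$ consecutive $\epsilon_j$ have sum $O(Q^{-1}\ln(J+1))$.

On the lines $\operatorname{Im}x=\pm1/Q$, expand $\ln|\Pi_Q|$ in the $\epsilon_j$. Label the zeros by their rank $J$ in distance from $x$.

* The zeroth-order term is $\ln|2\sin\pi Q(x-x')|=O(1)$.
* The linear term is a cotangent sum. Summation by parts bounds it by $C\sum_JJ^{-2}\ln(J+1)$.
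* The remainder is at most $C\sum_JJ^{-2}$.

The maximum principle now gives (10).

### 2. Correlations

Fix $n$ and put $v_l=S_{n+lQ}$. Write $2Q\beta=P\pm d$ with $P$ an integer, and set $\varsigma=(-1)^{PQ}$. Then
$$v_{l+1}=\varsigma^lf(l)\,v_l,\qquad f(y)=2^{-Q/L}\Pi_Q(n\beta\pm yd/2).$$
The zeros of $f$ are real and simple, with gaps $w$ or $w+1$. The terms
$$\omega_l=\varsigma v_lv_{l+2}=v_l^2f(l)f(l+1)$$
are negative exactly when $f$ has a zero in $(l,l+1)$. Negative terms are thus at least four steps apart. We show that each is outweighed by two positive neighbors.

Suppose $\omega_0<0$, with the zero at $\tau\in(0,1)$. Put $f_l=|f(l)|$. From $|\omega_{l+1}/\omega_l|=f_lf_{l+2}$ we get
$$\frac{\omega_{-1}\omega_1}{\omega_0^2}=\frac{f_0f_2}{f_{-1}f_1},\qquad \frac{\omega_{-2}\omega_2}{\omega_0^2}=\frac{f_2f_3}{f_{-1}f_{-2}}. \tag{B2}$$

Let the other zeros be $\tau+y_j$ and $\tau-y_j'$, for $j\ge1$. Then $y_j,y_j'\ge4.2j$. The difference $y_j'-y_j$ is an integer, and by (B1) it is less than 2. Hence $y_j'\le y_j+1$. Euler's product gives
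$$|f(\tau+y)|=\mathrm{const}\cdot|y|\,\varphi(y),\qquad \varphi(y)=\prod_j(1-y/y_j)(1+y/y_j'),\qquad |y|\le3.$$

Take $y>\tilde y$ in this range. Replacing $y_j'$ by $y_j+1$ can only decrease $\varphi(y)/\varphi(\tilde y)$. Therefore
$$\frac{\varphi(y)}{\varphi(\tilde y)}\ge\prod_j\Big[1-\frac{\xi}{(y_j+\frac12)^2-(\tilde y+\frac12)^2}\Big],\qquad \xi=(y+\tfrac12)^2-(\tilde y+\tfrac12)^2.$$
For $\xi\le0$ the ratio is at least 1. Suppose instead that $0\le\xi\le10$ and $(\tilde y+\frac12)^2\le3$. The first denominator then exceeds 19, and the others exceed $(4.2j)^2$. Since $(\pi^2/6-1)/4.2^2<0.037$,
$$\varphi(y)/\varphi(\tilde y)\ge\Xi(\xi):=(1-\xi/19)(1-0.037\xi).$$

*Case $\tau\ge0.23$.* Use the first ratio in (B2). The pairs $(f_0,f_{-1})$ and $(f_2,f_1)$ have $\xi=-2\tau$ and $\xi=4-2\tau$. Hence
$$\frac{\omega_{-1}\omega_1}{\omega_0^2}\ge\frac{\tau(2-\tau)}{1-\tau^2}\,\Xi(3.54)\ge0.429\times0.707>0.28.$$

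*Case $\tau<0.23$.* Use the second ratio. The pairs $(f_2,f_{-1})$ and $(f_3,f_{-2})$ have $\xi=6-6\tau$ and $\xi=10-10\tau$. Hence
$$\frac{\omega_{-2}\omega_2}{\omega_0^2}\ge\frac{(2-\tau)(3-\tau)}{(1+\tau)(2+\tau)}\,\Xi(6)\,\Xi(10)\ge1.78\times0.532\times0.298>0.28.$$

In either case the two positive terms sum to at least $2\sqrt{0.28}\,|\omega_0|>1.05|\omega_0|$.

No positive term is used twice. A conflict could occur only if the next negative term were $\omega_4$ and it used $\omega_2$. But its zero would then have fractional part at least $w-4>0.23$, so it uses $\omega_3$ and $\omega_5$.

The terms $\varsigma S_nS_{n+2Q}$ and this assignment are $L$-periodic in $n$. Summing over the ring gives
$$\varsigma\sum_nS_nS_{n+2Q}\ge\frac1{41}\sum_n|S_nS_{n+2Q}|\ge\frac1{41C^2}\sum_nS_n^2.$$
The last step uses $|S_{n+2Q}|\le C^2|S_n|$, which follows from (10). This proves (11). ∎
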